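\documentclass[a4paper]{article}

\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand\norm[1]{\left\|#1\right\|}
\newcommand{\fra}{Fra\"iss\'e}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\LIso}{LIso}
\DeclareMathOperator{\spn}{span}
\newcommand\NNb{\mathbb{N}}
\newcommand\QQb{\mathbb{Q}}
\newcommand\KKc{\mathcal{K}}
\newcommand\PPc{\mathcal{P}}
\newcommand\GGf{\mathbf{G}}


\begin{document}
\title{Automatic continuity for the linear isometry group\\ of the Gurarii space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that every homomorphism from the linear isometry group of the Gurarii space into a separable topological group is continuous. This answers a question of Sabok. The same holds for the rational Gurarii space, although its linear isometry group has no comeager conjugacy class. Both groups also have the small index property and the Bergman property. Automatic continuity in the rational case is an instance of a theorem about all countable structures with a stationary independence relation.
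\end{abstract}

\section{Introduction}

This paper is concerned with the linear isometry group $\LIso(\GGf)$ of the real Gurarii space $\GGf$, and with the linear isometry group $\Aut(\GGf_\QQb)$ of the rational Gurarii space $\GGf_\QQb$. We show that both groups have the automatic continuity property, that is, every homomorphism from either of them into a separable topological group is continuous. They also have the small index property and the Bergman property (Theorem~\ref{th:main}). It follows that each of them carries a unique Polish group topology, and that $\LIso(\GGf)$ has no proper subgroup of index less than $2^{\aleph_0}$.

Whether $\LIso(\GGf)$ has automatic continuity was asked by Sabok \cite{Sa}, who proved this property for the isometry group of the Urysohn space. It had been obtained earlier for the automorphism group of the measure algebra by Ben Yaacov, Berenstein and Melleray \cite{BBM}, and for the unitary group by Tsankov \cite{Ts}. These proofs, as well as the simplified ones in \cite{Ma,RoSu}, pass through a countable dense substructure whose automorphism group has ample generics. They then use the work of Kechris and Rosendal \cite{KeRo} on such groups.

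For the Gurarii space, this route is blocked. Doucha and Malicki \cite{DoMa} showed that conjugacy classes in $\LIso(\GGf)$ are meager. Kurka and Malicki \cite{KuMa} showed that the class $\PPc_\QQb$ of rational polyhedral spaces fails the Hrushovski property, and that $\Aut(\GGf_\QQb)$ has no comeager conjugacy class either. They record Sabok's question as open.

We get around this obstruction in two steps. First, we let a group $H$ with ample generics act on $\GGf_\QQb$ in such a way that some double coset $HxH$ is non-meager in $\Aut(\GGf_\QQb)$. Two copies of $H$ are needed here, as the theorem of \cite{KuMa} rules out one (Proposition~\ref{pr:sharp}). Second, we show that a product of three suitable conjugates of $\Aut(\GGf_\QQb)$ is non-meager in $\LIso(\GGf)$. Both statements hold locally as well, and this lets us transfer automatic continuity from $H$ to $\Aut(\GGf_\QQb)$, and further to $\LIso(\GGf)$.

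The first step uses only a stationary independence relation in the sense of Tent and Ziegler \cite{TeZi}. The way we combine independence with Baire category is modeled on their proof of simplicity of automorphism groups, and the action of $H$ is a variant of M\"uller's Kat\v{e}tov-type construction \cite{Mu}. The idea of reaching small isometries of the completion by products of stabilizers is present in \cite{Sa,Ma}. The first step applies also to the random poset, for which automatic continuity and the small index property are listed as open in \cite{KwPa}. According to \cite{RP}, the small index property of the random poset is proved in a 2026 preprint of Lupini. We have not seen that preprint, so we claim no priority for this case, and Section~\ref{sec:key} may overlap with it.

\section{\fra\ classes and Polish groups}

For a group $L$ acting on a set $M$ and $A\subseteq M$, we write $L_A$ for the pointwise stabilizer of $A$. If $M$ is a countable structure, then $\Aut(M)$ is a Polish group in which the stabilizers of finite sets form a basis at the identity. The limit $M$ of a \fra\ class $\KKc$ is \emph{ultrahomogeneous}: isomorphisms between its finitely generated substructures extend to automorphisms. It also has the \emph{extension property}: if $A\subseteq M$, $A \subseteq B$ and $A,B\in\KKc$, then $B$ embeds into $M$ by a map that is the identity on $A$. By $\KKc_n$ we denote the class of members of $\KKc$ equipped with $n$ isomorphisms between substructures.

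A Polish group $G$ has \emph{ample generics} if, for every $n$, the diagonal conjugation action on $G^n$ has a comeager orbit. It has the \emph{small index property} if all its subgroups of index less than $2^{\aleph_0}$ are open. It has the \emph{Bergman property} if, whenever $G$ is the union of sets $W_0\subseteq W_1\subseteq\dots$, we have $G=W_n^k$ for some $n$ and $k$.

Let us call $G$ \emph{strongly $k$-Steinhaus} if, whenever $W_0\subseteq W_1\subseteq\dots$ are symmetric subsets of $G$ and $G=\bigcup_n g_nW_n$ for some $g_n\in G$, one of the sets $W_n^k$ is a neighborhood of the identity. For constant sequences this is the Steinhaus property of Rosendal and Solecki, which implies automatic continuity \cite[Proposition 2]{RoSo}. We use the following results from \cite[Section 6]{KeRo}.

\begin{theorem}[Kechris, Rosendal]\label{th:KR}
(a) Let $M$ be the limit of a \fra\ class $\KKc$ of finite structures. Suppose that, for every $n$, the class $\KKc_n$ has the joint embedding property, and every member of $\KKc_n$ embeds into a member over which any two extensions can be amalgamated. Then $\Aut(M)$ has ample generics.

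(b) A Polish group with ample generics is strongly $10$-Steinhaus and has the small index property.
\end{theorem}

We say that a Polish group $G$ is \emph{spanned by $m$ copies} of a Polish group $H$ if there are a continuous homomorphism $\pi:H\to G$ and $x_1,\dots,x_{m-1}\in G$ such that the map
$$\Phi(h_1,\dots,h_m)=\pi(h_1)\,x_1\,\pi(h_2)\cdots x_{m-1}\,\pi(h_m)$$
sends every non-empty open subset of $H^m$ to a somewhere dense subset of $G$. Then preimages of closed nowhere dense sets are nowhere dense, so $\Phi$ sends non-meager sets to non-meager sets.

\begin{lemma}\label{le:transfer}
Let $G$ be spanned by $m$ copies of $H$. If $H$ is strongly $k$-Steinhaus, then $G$ is strongly $4km$-Steinhaus. If $H$ has the small index property, then so does $G$.
\end{lemma}

\begin{proof}
Put $y_i=x_1\cdots x_{i-1}$ and $\pi_i(h)=y_i\pi(h)y_i^{-1}$ for $1\le i\le m$. For an open neighborhood $V$ of the identity in $H$, the set
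$$Z_V=\pi_1(V)\cdots\pi_m(V)=\Phi(V^m)y_m^{-1}$$
is analytic and non-meager; here $V^m$ is the Cartesian power. By Pettis' theorem \cite[Theorem 9.9]{Ke}, $Z_VZ_V^{-1}$ is a neighborhood of the identity in $G$.

Let $G=\bigcup_n g_nW_n$ with $W_n$ symmetric and increasing, and fix $i$. Choose $h_n\in\pi_i^{-1}(g_nW_n)$ if this set is non-empty, and $h_n=1$ otherwise. Then $H=\bigcup_n h_n\pi_i^{-1}(W_n^2)$, so $\pi_i^{-1}(W_n^{2k})$ is a neighborhood of the identity for all large $n$. Hence $Z_V\subseteq W_n^{2km}$ for some $V$ and $n$, and $W_n^{4km}\supseteq Z_VZ_V^{-1}$.

If $K\le G$ has index less than $2^{\aleph_0}$, then so does each $\pi_i^{-1}(K)$. These subgroups are therefore open, and $K\supseteq Z_VZ_V^{-1}$ for some $V$.
\end{proof}

Let $M$ be a countable structure. We write $AB$ for the union of finite subsets $A,B$ of $M$, and let a tuple stand also for the set of its entries. By $\bar b\equiv_A\bar b'$ we mean that some element of $\Aut(M)_A$ maps $\bar b$ to $\bar b'$. A \emph{stationary independence relation} \cite{TeZi} is an $\Aut(M)$-invariant relation $B\perp_AC$ between finite subsets of $M$ that satisfies:
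\begin{itemize}
\item \emph{symmetry}: $B\perp_AC$ implies $C\perp_AB$;
\item \emph{monotonicity}: $B\perp_ACD$ implies $B\perp_AC$ and $B\perp_{AC}D$;
\item \emph{existence}: for all $\bar b,A,C$ there is $\bar b'\equiv_A\bar b$ with $\bar b'\perp_AC$;
\item \emph{stationarity}: if $\bar b\equiv_A\bar b'$, $\bar b\perp_AC$ and $\bar b'\perp_AC$, then $\bar b\equiv_{AC}\bar b'$.
\end{itemize}
By existence and invariance, $B\perp_AA$ always holds. The axioms also yield transitivity:
\begin{equation}\label{eq:trans}
B\perp_AC\ \text{ and }\ B\perp_{AC}D\quad\Longrightarrow\quad B\perp_AACD.
\end{equation}
Indeed, let $\bar b$ list $B$, and take $\bar b'\equiv_A\bar b$ with $\bar b'\perp_AACD$. Monotonicity and two applications of stationarity give $\bar b'\equiv_{ACD}\bar b$, and we conclude by invariance. In particular, taking $D=\emptyset$, we see that $B\perp_AC$ implies $B\perp_AAC$.

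\section{Polyhedral spaces}

The class $\PPc_\QQb$ consists of finite-dimensional spaces $X$ over $\QQb$ whose norm is the maximum of the absolute values of finitely many functionals from the rational dual $X^*$. The unit ball of such a space is the convex hull of finitely many vertices, and $\PPc_\QQb$ is closed under subspaces, quotients, $\ell_1$-sums and $\ell_\infty$-sums. It is a \fra\ class, its limit is $\GGf_\QQb$, and the completion of $\GGf_\QQb$ is $\GGf$. All this can be found in \cite[Sections 3 and 4]{KuMa}.

In this section and in the next one, we put
$$L=\Aut(\GGf_\QQb),\qquad G=\LIso(\GGf),$$
where $G$ carries the strong operator topology. Extending isometries to the completion, we regard $L$ as a subgroup of $G$. The inclusion is continuous, but $L$ keeps its own Polish topology.

By a \emph{subspace} we mean a finite-dimensional $\QQb$-subspace of $\GGf_\QQb$. For a $\QQb$-linear map $f$ from a subspace $A$ into $\GGf$, let $\norm{f}_A$ be the operator norm. It is attained at a vertex of the unit ball of $A$. Thus the sets $\{f\in G:\norm{f-g}_A<\varepsilon\}$ are open, and they form a basis at $g\in G$.

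\begin{lemma}\label{le:sir}
The space $\GGf_\QQb$ has a stationary independence relation.
\end{lemma}

\begin{proof}
Declare that $B\perp_AC$ if
$$\norm{b+c}=\inf_{a\in\spn A}\big(\norm{b+a}+\norm{c-a}\big),\qquad b\in\spn(AB),\ c\in\spn(AC).$$
Invariance, symmetry and the first half of monotonicity are clear. Suppose that $B\perp_ACD$, and let $b\in\spn(AB)$, $c\in\spn(AC)$, $d\in\spn(ACD)$. Substituting $c'=a-c$, we get
\begin{align*}
\norm{b+c+d}&=\inf_{a\in\spn A}\big(\norm{b+a}+\norm{c+d-a}\big)\\
&\ge\inf_{c'\in\spn(AC)}\big(\norm{b+c+c'}+\norm{d-c'}\big)\ge\norm{b+c+d},
\end{align*}
so $B\perp_{AC}D$.

For existence, consider the quotient of $\spn(A\bar b)\oplus_1\spn(AC)$ by $\{(a,-a):a\in\spn A\}$. It belongs to $\PPc_\QQb$ and contains both summands isometrically. Embed it into $\GGf_\QQb$ over $\spn(AC)$, and let $\bar b'$ be the image of $\bar b$. Finally, if $g\in L_A$ and both $B\perp_AC$ and $gB\perp_AC$, then $b+c\mapsto gb+c$ is a well-defined isometry on $\spn(ABC)$. It extends to an element of $L$, which gives stationarity.
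\end{proof}

The next lemma is a rational version of a standard way of correcting almost isometries, see \cite{KuSo}.

\begin{lemma}\label{le:correct}
Let $A$ be a subspace, let $\varepsilon>0$ be rational, and let $j:A\to\GGf_\QQb$ be a linear map with $|\norm{ja}-\norm{a}|\le\varepsilon\norm{a}$ for $a\in A$. Then there is $s\in L$ such that
\begin{equation}\label{eq:model}
\norm{c+sb}=\inf_{a\in A}\big(\norm{c-ja}+\norm{b+a}+\varepsilon\norm{a}\big),\qquad c\in jA,\ b\in A.
\end{equation}
In particular, $\norm{s-j}_A\le\varepsilon$. Consequently, $L$ is dense in $G$.
\end{lemma}

\begin{proof}
Let $X\in\PPc_\QQb$ be the quotient of $jA\oplus_1A\oplus_1(A,\varepsilon\norm{\cdot})$ by $\{(-ja,a,a):a\in A\}$. The norm of the class of $(c,b,0)$ is the right-hand side of \eqref{eq:model}. It equals $\norm{c}$ for $b=0$, because $\norm{ja}\le(1+\varepsilon)\norm{a}$. It equals $\norm{b}$ for $c=0$, because $\norm{a}\le\norm{ja}+\varepsilon\norm{a}$. Embed $X$ into $\GGf_\QQb$ over $jA$, and extend the resulting isometric embedding of the second summand to $s\in L$. Taking $c=-jb$ and $a=-b$ in \eqref{eq:model}, we get $\norm{sb-jb}\le\varepsilon\norm{b}$.

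Given $g\in G$, $A$ and $\varepsilon$, we can perturb the values of $g$ on a basis of $A$ to obtain a linear $j:A\to\GGf_\QQb$ with $\norm{j-g}_A\le\varepsilon$. Then $\norm{s-g}_A\le2\varepsilon$.
\end{proof}

The passage from $\GGf_\QQb$ to $\GGf$ rests on the following lemma. It says that three copies of $A$ can form a non-degenerate triangle, whose sides may be perturbed independently of each other.

\begin{lemma}\label{le:triangle}
Let $A$ be a subspace, and let $\delta\in(0,1)$ be rational. There is a non-empty open set $O\subseteq G$ such that $\norm{g-1}_A<6\delta$ for all $g\in O$, and
$$w\in L_A\,u\,L_A\,v\,L_A\qquad\text{for all }u,v,w\in O\cap L.$$
\end{lemma}

\begin{proof}
Let $s$ be given by Lemma~\ref{le:correct} for $j=\mathrm{id}_A$ and $\varepsilon=5\delta$, and put
$$O=\{g\in G:\norm{g-s}_A<\delta,\ \norm{g^{-1}-s^{-1}}_A<\delta\}.$$
Then $s\in O$, and $\norm{g-1}_A<6\delta$ for $g\in O$. For $g\in O\cap L$, let
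$$R_g=\{(\varphi,\psi)\in A^*\times A^*:\ |\varphi(a)+\psi(b)|\le\norm{a+gb}\text{ for all }a,b\in A\}.$$
Testing on the pairs $(a,0)$, $(0,a)$ and $(a,-a)$, we see that
\begin{equation}\label{eq:outer}
(\varphi,\psi)\in R_g\quad\Longrightarrow\quad\norm{\varphi},\norm{\psi}\le1,\quad\norm{\varphi-\psi}\le6\delta.
\end{equation}
In the other direction, we check that
\begin{equation}\label{eq:inner}
\norm{\varphi}\le1,\quad\norm{\theta}\le1-\delta,\quad\norm{\varphi-\theta}\le4\delta\quad\Longrightarrow\quad(\varphi,\theta),(\theta,\varphi)\in R_g.
\end{equation}
Note first that if $\norm{\varphi},\norm{\psi}\le1$ and $\norm{\varphi-\psi}\le5\delta$, then $(\varphi,\psi)\in R_s$. This follows from \eqref{eq:model} and the identity $\varphi(c)+\psi(b)=\varphi(c-a)+\psi(b+a)+(\varphi-\psi)(a)$. So, for $\varphi,\theta$ as in \eqref{eq:inner} and any $\chi\in A^*$ with $\norm{\chi}\le\delta$, both $(\varphi,\theta+\chi)$ and $(\theta+\chi,\varphi)$ belong to $R_s$. Fix $a,b\in A$. Choosing $\chi$ with $\chi(b)=\delta\norm{b}$, we get
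$$\varphi(a)+\theta(b)\le\norm{a+sb}-\delta\norm{b}\le\norm{a+gb}.$$
Choosing $\chi$ with $\chi(a)=\delta\norm{a}$, we get
$$\theta(a)+\varphi(b)\le\norm{s^{-1}a+b}-\delta\norm{a}\le\norm{g^{-1}a+b}=\norm{a+gb}.$$
The same holds for $(-a,-b)$, and \eqref{eq:inner} is proved.

Now put $g_{12}=u$, $g_{23}=v$ and $g_{13}=w$. Since $A+g_{ij}A\in\PPc_\QQb$, there is a finite set $F_{ij}\subseteq R_{g_{ij}}$ such that
$$\norm{a+g_{ij}b}=\max\{|\varphi(a)+\psi(b)|:(\varphi,\psi)\in F_{ij}\},\qquad a,b\in A.$$
For $(\varphi,\psi)\in F_{ij}$, let $\theta=\frac{1-\delta}{2}(\varphi+\psi)$. By \eqref{eq:outer}, we have $\norm{\theta}\le1-\delta$, and both $\norm{\varphi-\theta}$ and $\norm{\psi-\theta}$ are at most $3\delta+\delta$. Form the triple that has $\varphi$ in the $i$th place, $\psi$ in the $j$th place, and $\theta$ in the remaining place. Let $F$ be the finite set of all triples obtained in this way from $F_{12}$, $F_{23}$ and $F_{13}$. By \eqref{eq:inner}, every $(\varphi_1,\varphi_2,\varphi_3)\in F$ satisfies $(\varphi_i,\varphi_j)\in R_{g_{ij}}$ for all $i<j$. Hence the seminorm
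$$p(a_1,a_2,a_3)=\max\{|\varphi_1(a_1)+\varphi_2(a_2)+\varphi_3(a_3)|:(\varphi_1,\varphi_2,\varphi_3)\in F\}$$
on $A^3$ is equal to $\norm{a_i+g_{ij}a_j}$ whenever the coordinate other than $i,j$ vanishes.

The quotient of $A^3$ by the kernel of $p$ belongs to $\PPc_\QQb$. Embedding it into $\GGf_\QQb$, we get linear maps $e_1,e_2,e_3:A\to\GGf_\QQb$ with $\norm{e_ia+e_jb}=\norm{a+g_{ij}b}$ for $i<j$. By ultrahomogeneity, there are $k_{ij}\in L$ such that $k_{ij}e_ia=a$ and $k_{ij}e_ja=g_{ij}a$ for $a\in A$. Then
$$w=\big(k_{13}k_{12}^{-1}\big)\,u\,\big(u^{-1}k_{12}k_{23}^{-1}\big)\,v\,\big(v^{-1}k_{23}k_{13}^{-1}w\big),$$
and each of the three bracketed elements fixes $A$ pointwise.
\end{proof}

The last lemma of this section is needed only for the Bergman property and for Corollary~\ref{co:last}.

\begin{lemma}\label{le:bounded}
For every neighborhood $V$ of the identity in $G$, there is $n$ such that $L=(V\cap L)^n$ and $G=V^{n+1}$.
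\end{lemma}

\begin{proof}
We may assume that $V=\{g:\norm{g-1}_A<\varepsilon\}$. Fix an integer $r>2/\varepsilon$, and let $g\in L$. Embed $(A+gA)\oplus_\infty A$ into $\GGf_\QQb$ over the first summand. For $t=0,\frac1r,\dots,1$, the maps
$$a\mapsto(a,ta),\qquad a\mapsto((1-t)a+t\,ga,\,a),\qquad a\mapsto(ga,(1-t)a)$$
are isometric embeddings of $A$. They form a chain of $3r$ steps from $\mathrm{id}_A$ to $g|_A$, each of length at most $2/r$ in $\norm{\cdot}_A$. Extend them to $g_0=1,g_1,\dots,g_{3r}=g$ in $L$. Then $g_i^{-1}g_{i+1}\in V$, so $L=(V\cap L)^{3r}$. By density, $G=LV$.
\end{proof}

\section{Two groups of linear isometries}

We begin with countable structures. The main work for them is postponed to Section~\ref{sec:key}.

\begin{theorem}\label{th:sir}
Let $M$ be a countable structure with a stationary independence relation. Then $\Aut(M)$ is strongly $80$-Steinhaus. It has the automatic continuity property and the small index property.
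\end{theorem}

\begin{proof}
By Lemma~\ref{keylemma}, $\Aut(M)$ is spanned by two copies of a group with ample generics. Apply Theorem~\ref{th:KR}(b) and Lemma~\ref{le:transfer}.
\end{proof}

Below and in Section~\ref{sec:key}, we use the following observation: a subset of a Polish space is comeager provided that every non-empty open set contains a non-empty open set in which it is comeager.

\begin{proposition}\label{pr:three}
The group $\LIso(\GGf)$ is spanned by three copies of $\Aut(\GGf_\QQb)$.
\end{proposition}

\begin{proof}
For a subspace $B$, let $Y_B$ be the set of all $(x,y)\in G\times G$ such that $L_BxL_ByL_B$ is somewhere dense in $G$. We show that $Y_B$ is comeager.

Let $U\subseteq G\times G$ be non-empty and open, and pick $(x_0,y_0)\in U$ with $x_0,y_0\in L$. Choose a subspace $A\supseteq B+x_0^{-1}B+y_0B$ and a rational $\delta\in(0,1)$ such that $(x_0u,vy_0)\in U$ whenever $\norm{u-1}_A,\norm{v-1}_A<6\delta$. Let $O$ be given by Lemma~\ref{le:triangle}. For every non-empty open $O'\subseteq O$, the set
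$$\{(u,v)\in O\times O:\ L_AuL_AvL_A\cap O'\neq\emptyset\}$$
is open. As $O'$ meets $L$, this set contains $(O\cap L)\times(O\cap L)$, so it is dense in $O\times O$. Letting $O'$ run through a countable basis, we find that $L_AuL_AvL_A$ is dense in $O$ for comeager many $(u,v)\in O\times O$. By the choice of $A$, the groups $L_A$, $x_0L_Ax_0^{-1}$ and $y_0^{-1}L_Ay_0$ are contained in $L_B$, whence
$$L_B(x_0u)L_B(vy_0)L_B\supseteq x_0\,L_AuL_AvL_A\,y_0.$$
Thus $Y_B$ is comeager in $x_0O\times Oy_0\subseteq U$, and so it is comeager.

Let $\Delta$ be a countable dense subset of the Polish group $L$. There are countably many subspaces, so we can fix $(x,y)$ such that $(xh,y)\in Y_B$ for all $h\in\Delta$ and all $B$. Every non-empty open subset of $L\times L\times L$ contains a set $h_1L_B\times hL_B\times L_Bh_3$ with $h\in\Delta$. Its image under $(f_1,f_2,f_3)\mapsto f_1xf_2yf_3$ is $h_1L_B(xh)L_ByL_Bh_3$, which is somewhere dense.
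\end{proof}

\begin{theorem}\label{th:main}
The groups $\LIso(\GGf)$ and $\Aut(\GGf_\QQb)$ are Steinhaus. They have the automatic continuity property, the small index property and the Bergman property.
\end{theorem}

\begin{proof}
By Lemma~\ref{le:sir} and Theorem~\ref{th:sir}, $L$ is strongly $80$-Steinhaus and has the small index property. By Proposition~\ref{pr:three} and Lemma~\ref{le:transfer}, $G$ is strongly $960$-Steinhaus and has the small index property. In particular, both groups have automatic continuity.

For the Bergman property, let $(W_n)$ be an increasing sequence of sets exhausting one of the two groups. Passing to $W_n\cap W_n^{-1}$, we may assume that these sets are symmetric. In the case of $G$, some $W_n^{960}$ is a neighborhood of the identity, and Lemma~\ref{le:bounded} applies. In the case of $L$, we have $L_A\subseteq W_n^{80}$ for some subspace $A$ and all large $n$. Take $O$ from Lemma~\ref{le:triangle} for this $A$ and $\delta=1/2$, fix $u\in O\cap L$, and let $n$ be so large that also $u\in W_n$. The neighborhood $V=u^{-1}O$ of the identity in $G$ satisfies
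$$V\cap L\subseteq u^{-1}L_AuL_AuL_A\subseteq W_n^{243},$$
and Lemma~\ref{le:bounded} applies again.
\end{proof}

\begin{corollary}\label{co:last}
Each of the groups $\LIso(\GGf)$ and $\Aut(\GGf_\QQb)$ has a unique Polish group topology. The group $\LIso(\GGf)$ has no proper subgroup of index less than $2^{\aleph_0}$, and each of its actions by homeomorphisms on a non-empty compact metrizable space has a fixed point.
\end{corollary}

\begin{proof}
The first statement follows from automatic continuity and the open mapping theorem. By Lemma~\ref{le:bounded}, $G$ has no proper open subgroups, so the second one follows from the small index property. Finally, the homeomorphism group of a compact metrizable space is Polish, so every action as above is continuous. Every continuous action of $G$ on a non-empty compact space has a fixed point by \cite{BLLM}.
\end{proof}

We end this section by observing that the number two in Lemma~\ref{keylemma} is optimal for $\GGf_\QQb$.

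\begin{proposition}\label{pr:sharp}
The least $m$ such that $\Aut(\GGf_\QQb)$ is spanned by $m$ copies of a Polish group with ample generics is $2$.
\end{proposition}

\begin{proof}
In view of Lemmas~\ref{le:sir} and~\ref{keylemma}, we only need to exclude $m=1$. In that case, $\pi$ would map a comeager conjugacy class into a non-meager conjugacy class of $L$. Any two partial isometries embed jointly into their $\ell_1$-sum, so the conjugation action of $L$ on itself is topologically transitive. By the topological zero-one law \cite[Theorem 8.46]{Ke}, the non-meager class would be comeager, contrary to \cite{KuMa}.
\end{proof}

\section{Key lemma}\label{sec:key}

It remains to prove the following statement, on which Theorem~\ref{th:sir} was based.

\begin{lemma}\label{keylemma}
Let $M$ be a countable structure with a stationary independence relation. Then $\Aut(M)$ is spanned by two copies of a Polish group with ample generics.
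\end{lemma}

From now on, $L=\Aut(M)$. The plan is to name the elements of $M$ by terms that record how they are built from earlier elements, and to let the symmetries of the set of terms act on $M$. We fix some notation.
\begin{itemize}
\item A \emph{label of arity $k\ge0$} is an $L$-orbit $\lambda\subseteq M^{k+1}$. There are countably many labels.
\item For such $\lambda$ and $\bar b\in M^k$, we put $\lambda[\bar b]=\{c:(\bar b,c)\in\lambda\}$ if this set is non-empty. Otherwise $k\ge1$, and we put $\lambda[\bar b]=\{b_1\}$. In both cases, $\lambda[\bar b]$ is an orbit of $L_{\bar b}$, and $g\lambda[\bar b]=\lambda[g\bar b]$ for $g\in L$.
\item $T$ is the smallest set that contains the formal triple $t=(\lambda,\bar s,i)$ whenever $\lambda$ is a label of arity $k$, $\bar s\in T^k$ and $i\in\NNb$. We call $t$ a \emph{term} with \emph{parents} $\bar s$ and \emph{index} $i$. Its \emph{height} is the least natural number greater than the heights of its parents.
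\item A subset of $T$ is \emph{closed} if it contains the parents of each of its elements. Every finite subset of $T$ lies in a finite closed set.
\item We regard $T$ as a structure with a unary predicate for each label and, for each $j\ge1$, a unary function that sends a term to its $j$th parent (or to itself if it has fewer than $j$ parents). Indices are not part of the structure. The substructures of $T$ are exactly the closed sets.
\item $H=\Aut(T)$.
\end{itemize}

\begin{claim}\label{cl:ample}
(a) If $S,S',S''$ are finite closed sets with $S\subseteq S'\cap S''$, then there is $h\in H_S$ such that $hS'\cap S''=S$.

(b) The group $H$ has ample generics.
\end{claim}

\begin{proof}
Let $p$ be an isomorphism between finite closed sets, and let $t=(\lambda,\bar s,i)$ be a term outside the domain of $p$ whose parents lie in the domain. Then $p$ extends to an isomorphism between closed sets by
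\begin{equation}\label{eq:step}
t\mapsto(\lambda,p\bar s,i'),
\end{equation}
for any $i'$ such that $(\lambda,p\bar s,i')$ is not in the range of $p$. By back-and-forth, $T$ is ultrahomogeneous, so it is the \fra\ limit of the class $\KKc$ of finite structures embeddable in it. Extending $\mathrm{id}_S$ to $S'$ with sufficiently large indices $i'$, we obtain (a).

Next we show that $\KKc$ has the Hrushovski property. For a finite set $\Lambda$ of labels and $r\in\NNb$, let $T'$ be the set of terms of height at most $r$ that are built using only labels from $\Lambda$ and indices at most $r$. This is a finite closed set, and every finite subset of $T$ lies in a set of this form. Let $p$ be an isomorphism between closed subsets of $T'$, and let $t\in T'$ be as above. The map $p$ preserves heights, and it maps the terms $(\lambda,\bar s,\cdot)$ in its domain bijectively onto the terms $(\lambda,p\bar s,\cdot)$ in its range. So there are at most $r$ of the latter, and \eqref{eq:step} can be performed with $i'\le r$, that is, inside $T'$. Repeating this, we extend $p$ to an automorphism of $T'$.

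Hence every member of $\KKc_n$ embeds into some $(S,f_1,\dots,f_n)$ in which all $f_i$ are automorphisms of $S$. By ultrahomogeneity and (a), any two extensions of the latter can be realized on closed sets $S',S''$ with $S'\cap S''=S$. Let $f_i'$ and $f_i''$ be the corresponding extensions of $f_i$. Their domains meet exactly in $S$, and so do their ranges. As the signature is unary, $f_i'\cup f_i''$ is an isomorphism between closed subsets of $S'\cup S''$. This gives an amalgam, and the case $S=\emptyset$ gives joint embedding. Theorem~\ref{th:KR}(a) now yields (b).
\end{proof}

We assign to every term $t$ an element $a_t\in M$. For a set $S$ of terms we write $a_S=\{a_t:t\in S\}$, and for a tuple $\bar s$ we write $a_{\bar s}$ for the corresponding tuple in $M$. The terms are treated one at a time, in $\omega$ steps, each term after its parents. If $t=(\lambda,\bar s,i)$, and $E$ is the finite set of terms treated before $t$, we require that
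\begin{equation}\label{eq:choice}
a_t\in\lambda[a_{\bar s}]\qquad\text{and}\qquad a_t\perp_{a_{\bar s}}a_E.
\end{equation}
Fix enumerations of $M$ and of $T$, the latter listing every term after its parents. At an even step, we treat the first term not yet treated, and find $a_t$ by the existence axiom. At step $2n+1$, let $b$ be the $n$th element of $M$, let $\bar s$ list $E$, and let $\lambda$ be the orbit of $(a_{\bar s},b)$. The term $t=(\lambda,\bar s,0)$ is higher than all terms in $E$, so it has not been treated. We put $a_t=b$. Then \eqref{eq:choice} holds because $b\perp_{a_E}a_E$. In the end, $t\mapsto a_t$ maps $T$ onto $M$.

\begin{claim}\label{cl:indep}
For finite closed sets $S$ and $S'$, we have $a_{S'}\perp_{a_{S\cap S'}}a_S$.
\end{claim}

\begin{proof}
We use induction on $|S\cup S'|$, the case of the empty union being trivial. Let $t$ be the term of $S\cup S'$ that was treated last. By symmetry, we may assume that $t\in S$. The sets $S_0=S\setminus\{t\}$ and $S_0'=S'\setminus\{t\}$ are closed, and $S_0$ contains the parents of $t$. Put $R=S_0\cap S_0'$. The induction hypothesis gives $a_{S_0'}\perp_{a_R}a_{S_0}$, while \eqref{eq:choice}, monotonicity and symmetry give $a_{S_0'}\perp_{a_{S_0}}a_t$. By \eqref{eq:trans}, $a_{S_0'}\perp_{a_R}a_S$.

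If $t\notin S'$, we are done. Otherwise, $S\cap S'=R\cup\{t\}$, and monotonicity gives $a_{S_0'}\perp_{a_{S\cap S'}}a_S$. Since $a_t$ belongs to the base, it can be added to the left-hand side.
\end{proof}

\begin{claim}\label{cl:action}
There is a continuous homomorphism $h\mapsto\hat h$ from $H$ to $L$ such that $\hat ha_t=a_{ht}$ for all $h\in H$ and $t\in T$.
\end{claim}

\begin{proof}
Let $S$ be a finite closed set, and let $t=(\lambda,\bar s,i)\notin S$ have its parents in $S$. We first check that
\begin{equation}\label{eq:free}
a_t\perp_{a_{\bar s}}a_S.
\end{equation}
Let $P\subseteq S$ be the smallest closed set containing $\bar s$. Its elements were treated before $t$, so $a_t\perp_{a_{\bar s}}a_P$ by \eqref{eq:choice}. Claim~\ref{cl:indep}, applied to $P\cup\{t\}$ and $S$, gives $a_t\perp_{a_P}a_S$. Now \eqref{eq:free} follows from \eqref{eq:trans}.

Fix $h\in H$. We show by induction that for every finite closed $S$ there is $g\in L$ with $ga_r=a_{hr}$ for all $r\in S$. Suppose that $g$ works for $S$, and let $t$ be as above. The term $ht$ has label $\lambda$ and parents $h\bar s$, so both $ga_t$ and $a_{ht}$ belong to $\lambda[a_{h\bar s}]$. By \eqref{eq:free}, applied to $(S,t)$ and to $(hS,ht)$, both are independent from $a_{hS}$ over $a_{h\bar s}$. By stationarity, some $k\in L$ fixes $a_{hS}$ pointwise and maps $ga_t$ to $a_{ht}$. Then $kg$ works for $S\cup\{t\}$.

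It follows that $a_t\mapsto a_{ht}$ is a well-defined bijection $\hat h$ of $M$ that agrees with an automorphism on every finite set. Hence $\hat h\in L$. Clearly, $h\mapsto\hat h$ is a homomorphism. It is continuous because $\hat h$ fixes $a_t$ whenever $h$ fixes $t$.
\end{proof}

We write $\hat H_S$ for the image of $H_S$ under this homomorphism.

\begin{claim}\label{cl:move}
Let $S$ be a finite closed set, and let $B,C\subseteq M$ be finite.

(a) There is $f\in\hat H_S$ such that $fB\perp_{a_S}C$.

(b) If $a_S\subseteq B$, then there are $k\in L_{a_S}$ and a finite closed $S'\supseteq S$ such that $kB=a_{S'}$.
\end{claim}

\begin{proof}
(a) Take a finite closed $S'\supseteq S$ with $B\cup C\subseteq a_{S'}$. By Claim~\ref{cl:ample}(a), there is $h\in H_S$ with $hS'\cap S'=S$. By Claim~\ref{cl:indep}, $f=\hat h$ is as required.

(b) We use induction on $|B\setminus a_S|$. Let $b\in B\setminus a_S$, let $\bar s$ list $S$, let $\lambda$ be the orbit of $(a_{\bar s},b)$, and put $t=(\lambda,\bar s,0)$. By \eqref{eq:choice}, some $k_0\in L_{a_S}$ maps $b$ to $a_t$. It remains to apply the induction hypothesis to $S\cup\{t\}$ and $k_0B$.
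\end{proof}

\begin{claim}\label{cl:coset}
For every finite closed set $S$, the set $X_S$ of all $x\in L$ such that $\hat H_Sx\hat H_S$ is somewhere dense in $L$ is comeager.
\end{claim}

\begin{proof}
Consider a basic open set $g_0L_F$, where $F\subseteq M$ is finite. We find a non-empty open subset $O$ of it in which $X_S$ is comeager.

Choose a finite closed $R\supseteq S$ with $F\cup g_0F\subseteq a_R$, and put $D=a_R\cup g_0^{-1}a_R$. Both $D$ and $g_0D$ contain $a_R$. By Claim~\ref{cl:move}(b), there are $k_1,k_2\in L_{a_R}$ and finite closed $S_1,S_2\supseteq R$ such that $k_1D=a_{S_1}$ and $k_2g_0D=a_{S_2}$. Put $A_i=a_{S_i}$ and $g=k_2g_0k_1^{-1}$. Then $gA_1=A_2$, and $g$ agrees with $g_0$ on $F\subseteq A_1$. Let
$$O=gL_{A_1}\subseteq g_0L_F.$$

We show that for all $u,v\in O$ and every finite $B\supseteq A_1$ there are $x\in uL_B$ and $f_i\in\hat H_{S_i}$ such that $f_2xf_1^{-1}\in vL_B$. By Claim~\ref{cl:move}(a), we can choose $f_i\in\hat H_{S_i}$ with
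$$f_1B\perp_{A_1}B\qquad\text{and}\qquad f_2uB\perp_{A_2}vB.$$
Applying $v$ to the first relation, we get $vf_1B\perp_{A_2}vB$. Let $\bar b$ list $B$. The automorphism $f_2uf_1^{-1}v^{-1}$ fixes $A_2$ pointwise and maps $vf_1\bar b$ to $f_2u\bar b$. By stationarity, there is $k\in L_{vB}$ with $kvf_1\bar b=f_2u\bar b$. Then $x=f_2^{-1}kvf_1$ agrees with $u$ on $B$, and $f_2xf_1^{-1}=kv$ agrees with $v$ on $B$, as required.

Since $\hat H_{S_1},\hat H_{S_2}\subseteq\hat H_S$, it follows that for every non-empty open $O'\subseteq O$, the open set $\{x\in O:\hat H_Sx\hat H_S\cap O'\ne\emptyset\}$ is dense in $O$. Letting $O'$ run through a countable basis, we see that $\hat H_Sx\hat H_S$ is dense in $O$ for comeager many $x\in O$.
\end{proof}

Finally, fix $x$ that belongs to $X_S$ for each of the countably many finite closed sets $S$. Every non-empty open subset of $H\times H$ contains a set of the form $h_1H_S\times H_Sh_2$. Its image under $(h,h')\mapsto\hat hx\hat h'$ is $\hat h_1\hat H_Sx\hat H_S\hat h_2$, which is somewhere dense. So $L$ is spanned by two copies of $H$. In view of Claim~\ref{cl:ample}(b), Lemma~\ref{keylemma} is proved. \qed

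\end{document}
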